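\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\title[Regularity and minimum distance over graphs]{A rank formula for the regularity of vanishing ideals over graphs and the minimum distance of parameterized codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13P25; Secondary 05C50, 14G50, 14M25, 94B27.}

\begin{abstract}
Let $X$ be the algebraic toric set over $\mathbb{F}_q$ parameterized by the edges of a connected graph $G$ on $n$ vertices. We express the regularity of its vanishing ideal through the largest rank of a weighted adjacency matrix of $G$ with zero row sums. The formula is exact for every $G$ when $q$ is even, and for every $q$ when $G$ is bipartite. In the remaining case its error is at most $2n$, independently of $q$. This locates the order at which the minimum distance of the associated codes becomes $1$, and it strengthens the bound of Renter\'\i a, Simis and Villarreal for non-bipartite graphs. For a family containing the complete graphs on at least four vertices, and almost all graphs, we find the minimum distance in every order and over every field.
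\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $K=\mathbb{F}_q$, with $q\geq 3$, and vectors $v_1,\ldots,v_s\in\mathbb{Z}^n$. They define the {\it algebraic toric set}
$$
X=\{[(x^{v_1},\ldots,x^{v_s})]\,\vert\, x\in(K^*)^n\}\subset\mathbb{P}^{s-1},
$$
which is a group under componentwise multiplication. Let $I(X)\subset S=K[t_1,\ldots,t_s]$ be its vanishing ideal. The {\it parameterized code} $C_X(d)\subset K^X$ consists of the functions $f/t_1^d$, where $f\in S$ is a form of degree $d$. We write $\delta_d$ for its minimum distance. The {\it regularity} $\reg S/I(X)$ is the least order $d\geq0$ from which $C_X(d)=K^X$.

We are mainly concerned with the case where the $v_i$ are the vectors $e_j+e_l$ given by the edges of a connected simple graph $G$ on $n$ vertices. Put $r=n-1$ if $G$ is bipartite and $r=n$ otherwise. Renter\'\i a, Simis and Villarreal, who introduced these codes, proved that $|X|=(q-1)^{r-1}$ \cite[Corollary~3.8]{RSV}. Their main theorem on the minimum distance \cite[Theorem~5.3]{RSV} says that, for non-bipartite $G$,
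\begin{equation}\label{rsv}
\delta_d\leq\omega(d):=
\begin{cases}
(q-1)^{n-k-2}(q-1-\ell)&\text{if } d<(q-2)(n-1),\\
1&\text{if } d\geq(q-2)(n-1),
\end{cases}
\end{equation}
where $d=k(q-2)+\ell$, $k\geq0$ and $0\leq\ell\leq q-2$. (When $d$ has two such expressions, they give the same value.) This bound does not depend on the edges of $G$.

Let us recall what has been proved since. The number $\omega(d)$ is the minimum distance for a projective torus in $\mathbb{P}^{n-1}$ \cite{SVV}, and $\delta_d\geq\omega(2d)$ for non-bipartite $G$ \cite{GRS}. The minimum distance is known in all orders when $X$ is a torus and when $G$ is complete bipartite \cite{GR}. In order $1$ it has also been studied for even cycles \cite{CNS}, graphs containing a $4$-cycle \cite{J} and unicyclic graphs \cite{AGRSV}. The regularity is known for complete and complete multipartite graphs \cite{GRS,NV}, parallel compositions of paths \cite{MNVV}, and bipartite graphs with a nested ear decomposition \cite{N1}. For $q=3$ it is described, for every graph, by joins and parity joins \cite{NVV,N2}. Camps-Moreno, Neves and Sarmiento \cite{CNS} point out that no formula is available for a general graph when $q>3$.

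Our results depend on one invariant of the graph. Let $\rho(G)$ be the largest rank of a real symmetric $n\times n$ matrix $M$ with zero row sums such that $M_{ij}=0$ whenever $\{i,j\}$ is not an edge; in particular the diagonal of $M$ is zero. These matrices form a vector space, so $\rho(G)$ is the rank of a general element. The main result of this paper (Theorem~\ref{main}) is that
\begin{equation}\label{formula}
\reg S/I(X)=(q-2)\Bigl(r-1-\frac{\rho(G)}{2}\Bigr)+\varepsilon_q(G),
\end{equation}
where $\varepsilon_q(G)=0$ if $q$ is even or $G$ is bipartite, and $0\leq\varepsilon_q(G)\leq 2n$ always. We do not determine $\varepsilon_q(G)$ for non-bipartite graphs and odd $q$. In that case it can be as large as $(n-5)/2$ (Example~\ref{handcuff}), so a bound linear in $n$ cannot be avoided.

The paper proceeds as follows. In Section~\ref{s2} we bound the regularity of an arbitrary algebraic toric set from above by means of the rank of a Hessian (Theorem~\ref{upper}). In Section~\ref{s3} we describe the kernel of a general weighted adjacency matrix with zero row sums. This gives a reduction that we use in Section~\ref{s4} to prove the matching lower bound and Eq.~(\ref{formula}). For bipartite graphs, it follows that the ternary formula of \cite{NVV} extends to all finite fields (Corollary~\ref{bipartite}).

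Section~\ref{s5} treats the minimum distance for non-bipartite graphs. We show that $\delta_d=1$ exactly when $d$ is at least the number in Eq.~(\ref{formula}). Moreover, every connected subgraph $H$ gives
$$
\delta_d\leq\omega\bigl(d+(q-2)\rho(H)/2-\varepsilon_q(H)\bigr)
$$
as soon as $d$ reaches the regularity over $H$ (Theorem~\ref{distance}). The bound (\ref{rsv}) is the case where $H$ is an edge. Lastly, we compute $\delta_d$ for all $d$ and $q$ for a family that contains almost all graphs (Theorem~\ref{exact}).

Background on parameterized codes over graphs can be found in \cite{RSV} and in the survey \cite{survey}.

\section{The regularity of an algebraic toric set and the rank of a Hessian}\label{s2}

In this section we translate the regularity into a covering problem in a finite abelian group, and we bound its solution by averaging.

Let $\mathcal{A}=(u_e)_{e\in E}$ be a finite family of integral vectors which is {\it homogeneous}: some linear form $\deg$ takes the value $1$ at every $u_e$. Let $A$ be the matrix with columns $u_e$, let $\Lambda=\mathbb{Z}\mathcal{A}$, and let $r$ be the rank of $\Lambda$. For $x\in\mathbb{N}^E$ we put $|x|=\sum_e x_e=\deg(Ax)$.

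\begin{definition}
Let $m\geq1$. The {\it cost} of a class $c\in\Lambda/m\Lambda$ is the least $|x|$ with $x\in\mathbb{N}^E$ and $Ax\in c$. We denote the largest cost of a class by $D_m=D_m(\mathcal{A})$.
\end{definition}

Any $c\in\Lambda$ can be written as $Ax+ac'$ with $|x|\leq D_a$ and $c'\in\Lambda$. Treating $c'$ in the same way modulo $b$, we get $D_{ab}\leq D_a+aD_b$. Equivalently, for any real number $\kappa$,
\begin{equation}\label{submult}
D_{ab}-\kappa(ab-1)\leq\bigl(D_a-\kappa(a-1)\bigr)+a\bigl(D_b-\kappa(b-1)\bigr).
\end{equation}

\begin{lemma}\label{dictionary}
Let $X$ be the algebraic toric set defined by $v_1,\ldots,v_s$, and let $\mathcal{A}$ consist of the vectors $u_i=(v_i,1)$. Then $\reg S/I(X)\leq D_{q-1}-(q-2)$, with equality if $|X|=(q-1)^{r-1}$.
\end{lemma}

\begin{proof}
Put $m=q-1$ and $L=\{c\in\Lambda\,\vert\,\deg c=0\}$. An element $Aa\in L$ defines the character $t^a$ of $X$. These characters separate points, and the exponent of $X$ divides $m$. Hence $L/mL\to{\rm Hom}(X,K^*)$ is onto, and it is bijective if $|X|=m^{r-1}$.

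The characters form a basis of $K^X$, and $C_X(d)$ is spanned by those defined by $Ax-du_1$ with $x\in\mathbb{N}^s$, $|x|=d$. Adding $m$ to an entry of $x$ does not change the class of $Ax$. Thus the elements $Ax-du_1$ exhaust $L/mL$ if and only if every class of $\Lambda/m\Lambda$ whose degree is $d$ modulo $m$ has cost at most $d$.

The cost of a class is congruent to its degree modulo $m$. So the last condition holds for $d\geq D_m-m+1$, and it fails for $d=D_m-m$. Also $D_m\geq m-1$, because there is a class of degree $-1$. Both assertions follow.
\end{proof}

\begin{definition}
Let $F$ be an algebraically closed field and let $R\subset F^E$ be a subspace. Each $w\in R$ defines a symmetric bilinear form
$$
H_w(f,g)=\sum_{e\in E}w_ef_eg_e\qquad(f,g\in R^\perp).
$$
We let $\rho(R)$ be the largest rank of $H_w$ for $w\in R$. If $F$ has characteristic $p\geq0$ and $R=\ker_{\mathbb{Z}}(A)\otimes F$, we write $\rho_p(\mathcal{A})$ for $\rho(R)$.
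\end{definition}

The subspace $\ker_{\mathbb{Z}}(A)\otimes F$ has codimension $r$, because $\mathbb{Z}^E/\ker_{\mathbb{Z}}(A)\simeq\Lambda$ is free. For this subspace, $H_w$ is the Hessian of the Laurent polynomial $\sum_ew_ey^{u_e}$ at the identity of the torus with character group $\Lambda$.

Suppose that no coordinate vanishes identically on $R$. For $w\in R$ with no zero entry, consider the form
$$
B_w(a,b)=\sum_{e\in E}\frac{a_eb_e}{w_e}\qquad(a,b\in R),
$$
and let $\beta(R)$ be its largest rank. Entrywise multiplication by $w$ maps the radical $\{f\in R^\perp\,\vert\, wf\in R\}$ of $H_w$ bijectively onto the radical $\{a\in R\,\vert\, a/w\in R^\perp\}$ of $B_w$. If $R$ has codimension $r$, taking $w$ general gives $r-\rho(R)=\dim R-\beta(R)$, that is,
\begin{equation}\label{gale}
2r-\rho(R)=|E|-\beta(R).
\end{equation}

The induction in the next proof builds a non-splitting flag in the sense of Curran and Cattani \cite{CC}. The link between such flags and dual varieties is due to them and to \cite{DFS}. Here the steps of the flag play the role that ears play in \cite{Frank,N1}. For $a\in\mathbb{F}_p$, we denote its representative in $\{0,\ldots,p-1\}$ by $\langle a\rangle$.

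\begin{proposition}\label{averaging}
Let $p$ be a prime, let $F=\overline{\mathbb{F}}_p$, let $R\subset\mathbb{F}_p^E$ be a subspace of codimension $r$, and put $R_F=R\otimes F$. Then every coset of $R$ contains a vector $x$ with
$$
\sum_{e\in E}\langle x_e\rangle\leq(p-1)\bigl(r-\rho(R_F)/2\bigr).
$$
\end{proposition}

\begin{proof}
A coordinate that vanishes on $R$ contributes at most $p-1$ to the sum. Deleting it lowers $r$ by one and leaves $\rho$ unchanged. So we may assume that there is no such coordinate. By Eq.~(\ref{gale}), the required bound is then $(p-1)(|E|-\beta)/2$, where $\beta=\beta(R_F)$. We prove it by induction on $|E|$. If $\beta=0$, it holds because each coordinate is uniformly distributed on the coset.

Let $\beta>0$. Choose a subspace $U\subset R_F$ of dimension $\beta$ on which some $B_w$ is non-degenerate. The Gram determinant $\Delta(w)$ of $B_w$ on $U$ is a non-zero rational function on $R_F$, homogeneous of degree $-\beta$. It is therefore not a polynomial, and it has a pole along the hyperplane $\lambda=0$ for some coordinate function $\lambda$ of $R$.

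Let $P$ be the set of $e\in E$ whose coordinate function on $R$ equals $c_e\lambda$ for some $c_e\in\mathbb{F}_p^*$. Put $\sigma=\sum_{e\in P}c_e$, $E'=E\setminus P$ and $R'=\ker\lambda$. We regard $R'$ as a subspace of $\mathbb{F}_p^{E'}$; no coordinate in $E'$ vanishes on it. We have
$$
B_w(a,b)=\sigma\frac{\lambda(a)\lambda(b)}{\lambda(w)}+B'_w(a,b),\qquad
B'_w(a,b)=\sum_{e\in E'}\frac{a_eb_e}{w_e},
$$
and $B'_w$ has no pole along $R'_F$. Since $\Delta$ has one, $\sigma\neq0$ and $\lambda$ is non-zero on $U$. Take a basis of $U$ made of a basis of $U\cap R'_F$ and a vector at which $\lambda$ is $1$. Then $\Delta-\sigma\Delta'/\lambda$ has no pole along $R'_F$, where $\Delta'$ is the Gram determinant of $B'_w$ on $U\cap R'_F$. Hence $\Delta'$ is not identically zero on $R'_F$, and $\beta(R'_F)\geq\beta-1$.

Now let $x$ belong to the given coset, and choose $a\in R$ with $\lambda(a)=1$. The $p$ integers
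$$
\sum_{e\in P}\langle x_e+tc_e\rangle\qquad(t\in\mathbb{F}_p)
$$
have mean $|P|(p-1)/2$. They are pairwise incongruent modulo $p$, since $\sigma\neq0$. The least of $p$ distinct integers lies at least $(p-1)/2$ below their mean. So, replacing $x$ by some $x+ta$, we may assume that the sum over $P$ is at most $(|P|-1)(p-1)/2$. Adding an element of $R'$ does not affect the entries in $P$. By induction, such an addition brings the sum over $E'$ down to at most $(|E'|-\beta+1)(p-1)/2$. The two estimates add up to the required bound.
\end{proof}

\begin{theorem}\label{upper}
For every prime $p$ one has $D_p(\mathcal{A})\leq(p-1)(r-\rho_p(\mathcal{A})/2)$. Consequently, if $X$ is any algebraic toric set and $\mathcal{A}$ is as in Lemma~\ref{dictionary}, then
$$
\reg S/I(X)\leq(q-2)\Bigl(r-1-\frac12\min_{p\mid q-1}\rho_p(\mathcal{A})\Bigr).
$$
\end{theorem}

\begin{proof}
Since $\Lambda/p\Lambda\simeq\mathbb{F}_p^E/(\ker_{\mathbb{Z}}(A)\otimes\mathbb{F}_p)$, the first assertion is Proposition~\ref{averaging}. The second follows from Lemma~\ref{dictionary} and repeated use of Eq.~(\ref{submult}), with $\kappa=r-\frac12\min_{p\mid q-1}\rho_p(\mathcal{A})$.
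\end{proof}

\section{Weighted adjacency matrices with zero row sums}\label{s3}

We now specialize the notions of Section~\ref{s2} to graphs. Our reduction creates loops, so in this section $G=(V,E)$ is a connected graph on $n$ vertices that may have loops but has no multiple edges. A loop counts as an odd cycle. We take $u_{ij}=e_i+e_j$ for $ij\in E$ and write $D_m(G)$, $\rho_p(G)$ and $r=r(G)$ for the invariants of this family.

Fix an algebraically closed field $F$ whose characteristic $p\geq0$ is {\it admissible}, meaning that $p\neq2$ or $G$ is bipartite. Solving the equations $z_i+z_j=0$ for $ij\in E$ shows that the rank of $A$ over $F$ is $n-1$ if $G$ is bipartite and $n$ otherwise. This rank is therefore $r$, and $R=\ker_{\mathbb{Z}}(A)\otimes F$ is the kernel of $A$ over $F$.

For $w\in F^E$, let $M(w)$ be the symmetric matrix with $M_{ij}=w_{ij}$ at the edges with $i\neq j$, with $M_{ii}=2w_{ii}$ at the loops, and with zeros elsewhere. Then $M(w)\mathbf{1}=Aw$, where $\mathbf{1}=(1,\ldots,1)$. Thus
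$$
\mathcal{M}(G)=\{M(w)\,\vert\, w\in R\}
$$
is the space of weighted adjacency matrices with zero row sums. For $w\in R$ we have $M(w)=\sum_ew_eu_eu_e^T$. This is the matrix of the pull-back of $H_w$ under the surjection $A^T\colon F^V\to R^\perp$. Hence $\rho_p(G)$ is the largest rank in $\mathcal{M}(G)$.

\begin{lemma}\label{potential}
Suppose that $z,z'\in F^V$ satisfy $z^TM'z'=0$ for all $M'\in\mathcal{M}(G)$. Then there is $g\in F^V$ with $z_iz'_j+z_jz'_i=g_i+g_j$ for all $ij\in E$. Moreover, for all $M\in\mathcal{M}(G)$ and $i\in V$,
$$
(Mg)_i=z_i(Mz')_i+z'_i(Mz)_i.
$$
\end{lemma}

\begin{proof}
We have $z^TM(w)z'=\sum_{ij\in E}w_{ij}(z_iz'_j+z_jz'_i)$. So the vector $(z_iz'_j+z_jz'_i)_{ij}$ lies in $R^\perp={\rm im}\,A^T$, which gives $g$. As the rows of $M$ sum to zero, $(Mg)_i=\sum_jM_{ij}(g_i+g_j)$, and the last formula follows.
\end{proof}

The following fact is classical (cf.\ \cite{Flanders}).

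\begin{lemma}\label{pencil}
If $N,N'$ are matrices over $F$ with ${\rm rank}(N+\tau N')\leq{\rm rank}\,N$ for all $\tau\in F$, then $N'(\ker N)\subset{\rm im}\,N$.
\end{lemma}

\begin{proof}
Let $Nb_1,\ldots,Nb_l$ be a basis of ${\rm im}\,N$, and suppose that $Nz=0$ and $N'z\notin{\rm im}\,N$. For general $\tau\neq 0$, the vectors $(N+\tau N')b_i$ and $N'z$ are $l+1$ independent elements of ${\rm im}(N+\tau N')$, a contradiction.
\end{proof}

\begin{definition}
Let $v$ be a vertex without a loop, whose set of neighbours $N(v)$ has $k\geq1$ elements. The graph $G/v$ is obtained by deleting $v$, identifying $N(v)$ to a single vertex $h$, and merging parallel edges. An edge inside $N(v)$ becomes a loop at $h$.
\end{definition}

The graph $G/v$ is connected, has $n-k$ vertices, and is bipartite if and only if $G$ is. Hence $r(G/v)=r-k$. Let $\pi$ be the linear map, defined over $\mathbb{Z}$, that sends $e_v$ to $-e_h$ and every other $e_i$ to the unit vector of the image of $i$. Its kernel is spanned by the $k$ vectors $u_{vj}$, and it maps the remaining $u_e$ onto the edge vectors of $G/v$. Every linear relation among the latter can therefore be lifted to $G$, by adjusting the coefficients of the edges at $v$. It follows that $M\mapsto\pi M\pi^T$ maps $\mathcal{M}(G)$ onto $\mathcal{M}(G/v)$.

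Assume for the rest of this section that $E\neq\emptyset$. We call $M\in\mathcal{M}(G)$ {\it general} if each of the matrices
$$
M,\qquad \begin{pmatrix}M\\(e_i-e_j)^T\end{pmatrix}\ \ (i\neq j),\qquad
\pi M\pi^T\ \ (v\text{ without a loop})
$$
has the largest rank that it attains on $\mathcal{M}(G)$. General matrices form a dense open set. Fix one, and put $W=\ker M$.

Write $i\sim j$ if $z_i=z_j$ for all $z\in W$. This happens exactly when the second matrix above has rank $\rho_p(G)$, so the relation $\sim$ is the same for all general $M$. Each class $\alpha$ gives a linear form $z_\alpha$ on $W$. These forms take the value $1$ at $\mathbf{1}\in W$, so they are non-zero and pairwise non-proportional. Let $\overline{G}$ be the graph, possibly with loops, obtained by identifying each class to a vertex and merging parallel edges.

The next proof is an elementary version, for graphs, of the linearity of general contact loci \cite[Chapter~1]{GKZ}. It was suggested by the description of dual defective toric varieties due to Furukawa and Ito \cite{FI}.

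\begin{proposition}\label{unicyclic}
The graph $\overline{G}$ is a tree or has exactly one cycle, which is odd.
\end{proposition}

\begin{proof}
Let $Y=A^TW\subset F^E$. By Lemma~\ref{pencil}, $z^TM'z'=0$ for $z,z'\in W$ and $M'\in\mathcal{M}(G)$. Lemma~\ref{potential} then gives $(z_iz'_j+z_jz'_i)_{ij}\in Y$. We deduce that
$$
\psi(z)=(z_iz_j)_{ij\in E}\in Y\quad\text{for all }z\in W.
$$
Indeed, if $p\neq2$ we use the pair $z,z/2$. If $G$ is bipartite we use the restrictions of $z$ to the two sides, extended by zero, both of which lie in $W$.

The differential of $\psi\colon W\to Y$ at $\mathbf{1}$ is $A^T$, which is onto. So $\psi$ is dominant. Let $l_e$ be the coordinate function of $Y$ indexed by $e$. If $e$ has image $\alpha\gamma$ in $\overline{G}$, then $l_e\circ\psi=z_\alpha z_\gamma$. Choose one edge $e$ above each edge of $\overline{G}$. By unique factorization, the corresponding forms $l_e$ are non-zero and pairwise non-proportional.

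An integral relation with coefficients $c_e$ among the edge vectors of $\overline{G}$ gives $\prod(l_e\circ\psi)^{c_e}=1$. By dominance $\prod l_e^{c_e}=1$, so all $c_e$ are zero. The edge vectors of the connected graph $\overline{G}$ are thus linearly independent. Hence $\overline{G}$ has no even cycle and no more edges than vertices.
\end{proof}

\begin{proposition}\label{contraction}
Suppose that the $k$ neighbours of $v$ lie in one class, which does not contain $v$. Then $\rho_p(G/v)\leq\rho_p(G)-2(k-1)$.
\end{proposition}

\begin{proof}
Note that $v$ has no loop. Let $\Xi$ be the span of the vectors $e_i-e_j$ with $i,j\in N(v)$. Then $U=\Xi^\perp$ is the space of vectors that are constant on $N(v)$, and $U={\rm im}\,\pi^T\oplus Fe_v$. Since $(Mz)_v=0$ for $z\in U$, the bilinear form $M$ restricted to $U$ has the same rank as $\pi M\pi^T$, namely $\rho_p(G/v)$.

By hypothesis $W\subset U$, so $\Xi\subset W^\perp={\rm im}\,M$. Thus $M^{-1}(\Xi)$ has dimension $\dim W+k-1$, and it is orthogonal to $U$ for the form $M$. It suffices to prove that $M^{-1}(\Xi)\subset U$, for then
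$$
\rho_p(G/v)\leq(n-k+1)-(\dim W+k-1)=\rho_p(G)-2(k-1).
$$

So let $M\eta=\xi=e_i-e_j$, where $i\neq j$ are neighbours of $v$. We must show that $\eta\in U$. Since $\mathbf{1}\in W$ and $v$ is not in the class of its neighbours, there is $z\in W$ with $z_v=1$ that vanishes on $N(v)$. Let $M'\in\mathcal{M}(G)$. As $M$ is general, Lemma~\ref{pencil} applies to
$$
N=\begin{pmatrix}M\\ \xi^T\end{pmatrix},\qquad N'=\begin{pmatrix}M'\\0\end{pmatrix}.
$$
It gives $b$ with $M'z=Mb$ and $\xi^Tb=0$. Hence $\eta^TM'z=\eta^TMb=\xi^Tb=0$.

Let $g$ be the vector that Lemma~\ref{potential} attaches to the pair $\eta,z$. For every vertex $l$ we have $(Mg)_l=z_l\xi_l=0$, so $g\in W\subset U$. For $l\in N(v)$, the edge $vl$ gives
$$
\eta_l=\eta_lz_v+\eta_vz_l=g_v+g_l,
$$
which does not depend on $l$. Thus $\eta\in U$.
\end{proof}

\section{The regularity of the vanishing ideal over a graph}\label{s4}

Here we show that the estimate for $D_p$ in Theorem~\ref{upper} is sharp for graphs at every admissible prime, and we derive Eq.~(\ref{formula}). Identification of vertices was used to obtain lower bounds in \cite{MNVV}. Case (II) below corresponds to the value found for complete graphs in \cite{GRS}.

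\begin{proposition}\label{lower}
Let $G$ be a connected graph, possibly with loops, and let $p\geq0$ be an admissible characteristic. Then $D_m(G)\geq(m-1)(r-\rho_p(G)/2)$ for all $m\geq2$.
\end{proposition}

\begin{proof}
We use induction on $|E|$. If $E=\emptyset$, both sides are zero. Otherwise Proposition~\ref{unicyclic} leaves three cases.

Case (I): $\overline{G}$ has a leaf, that is, a vertex lying on exactly one edge, which is not a loop. Any vertex $v$ in this class satisfies the hypothesis of Proposition~\ref{contraction}. Take a class of cost $D_m(G/v)$ for $G/v$, and lift it under $\pi$ to an integral combination $c$ of the edges not containing $v$. Let $j\in N(v)$, and suppose that
$$
Ax\equiv c+(m-1)u_{vj}\pmod{m\Lambda},\qquad x\in\mathbb{N}^E.
$$
The coordinate $v$ shows that the entries of $x$ at the edges through $v$ add up to at least $m-1$. Applying $\pi$ shows that the other entries add up to at least $D_m(G/v)$. By induction and Proposition~\ref{contraction},
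$$
D_m(G)\geq(m-1)\bigl(1+r-k-\rho_p(G/v)/2\bigr)\geq(m-1)\bigl(r-\rho_p(G)/2\bigr).
$$

Case (II): $\overline{G}$ is one vertex with a loop. Then $W=F\mathbf{1}$ and $\rho_p(G)=n-1$. The graph $G$ is not bipartite, since otherwise $W$ would contain the indicator vector of a side. So we need $2D_m(G)\geq(n+1)(m-1)$.

Any two vertices are joined by a walk of even length, so $\Lambda$ contains all $e_i-e_j$. It is thus the lattice of integral vectors with even sum. Choose $b\in\{2m-2,2m-1\}$ such that $c=(m-1,\ldots,m-1,b)\in\Lambda$. Let $x\in\mathbb{N}^E$ and $Ax\equiv c\pmod{m\Lambda}$. The sum of the entries of $Ax$ is $2|x|$. It is at least $(n-1)(m-1)$, and it is congruent to $(n-1)(m-1)+b$ modulo $2m$. As $b<2m$, we get $2|x|\geq(n-1)(m-1)+b\geq(n+1)(m-1)$.

Case (III): $\overline{G}$ is an odd cycle of length $t\geq3$. Let $i$ be a vertex, and let $\alpha,\gamma$ be the two classes adjacent to its class. The $i$th row of $M$ gives the identity
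$$
\Bigl(\sum_{j\in\alpha}M_{ij}\Bigr)z_\alpha+\Bigl(\sum_{j\in\gamma}M_{ij}\Bigr)z_\gamma=0
$$
on $W$. Both coefficients vanish, since $z_\alpha$ and $z_\gamma$ are not proportional. This holds for every general $M$, and hence on all of $\mathcal{M}(G)$.

Partition $E$ into the preimages $E_1,\ldots,E_t$ of the edges of $\overline{G}$. We have shown that the restriction of any $w\in R$ to any $E_j$ lies in $R$. Let $G_1,\ldots,G_l$ be the connected components of the $t$ bipartite graphs formed by the $E_j$. Then $R$ is the direct sum of the relation spaces of the $G_i$. Therefore $r=\sum r(G_i)$ and $\rho_p(G)=\sum\rho_p(G_i)$. The equality of ranks shows that $\Lambda$ is the direct sum of the lattices of the $G_i$, so $D_m(G)=\sum D_m(G_i)$. Each $G_i$ has fewer edges than $G$, and induction applies.
\end{proof}

\begin{corollary}\label{primes}
If $G$ is a connected simple graph and $p$ is an admissible prime, then $\rho_p(G)=\rho(G)$ and $D_p(G)=(p-1)(r-\rho(G)/2)$.
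\end{corollary}

\begin{proof}
For admissible primes $p$ and $p'$, Proposition~\ref{lower} and Theorem~\ref{upper} give
$$
r-\rho_{p'}(G)/2\leq D_p(G)/(p-1)\leq r-\rho_p(G)/2.
$$
By symmetry, equality holds throughout. In a basis of $\ker_{\mathbb{Z}}(A)$, the entries of $M(w)$ are linear forms with integral coefficients. Considering the minors of this matrix, we see that $\rho(G)=\rho_0(G)=\rho_p(G)$ for all large $p$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $X$ be parameterized over $\mathbb{F}_q$ by the edges of a connected simple graph $G$ with $n\geq2$ vertices, and define $\varepsilon_q(G)$ by
$$
\reg S/I(X)=(q-2)\Bigl(r-1-\frac{\rho(G)}{2}\Bigr)+\varepsilon_q(G).
$$
\begin{enumerate}
\item[\rm(a)] If $q$ is even or $G$ is bipartite, then $\varepsilon_q(G)=0$.
\item[\rm(b)] In all cases $0\leq\varepsilon_q(G)\leq2n$.
\item[\rm(c)] If $2^a$ is the largest power of $2$ dividing $q-1$, then $\varepsilon_q(G)\leq(2^a-1)\varepsilon_3(G)$. Moreover $\varepsilon_3(G)\leq\rho(G)/2$.
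\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=q-1$, $\kappa=r-\rho(G)/2$ and $\theta(b)=D_b(G)-\kappa(b-1)$ for $b\geq1$. The vectors $u_e$ and $(u_e,1)$ satisfy the same relations, and $|X|=m^{r-1}$. So Lemma~\ref{dictionary} gives $\varepsilon_q(G)=\theta(m)$. By Proposition~\ref{lower}, Corollary~\ref{primes} and Eq.~(\ref{submult}), the function $\theta$ is non-negative, vanishes at admissible primes, and satisfies $\theta(bb')\leq\theta(b)+b\theta(b')$.

Hence $\theta(b)=0$ for odd $b$, and for all $b$ if $G$ is bipartite. This proves (a). We also get $\theta(m)\leq\theta(2^a)\leq(2^a-1)\theta(2)$. Since $D_2(G)\leq r$ by Theorem~\ref{upper}, part (c) follows.

It remains to prove the upper bound in (b) when $m=2h$ is even. Every class of $\Lambda/m\Lambda$ contains an element $Ax_0+2c$ with $x_0\in\mathbb{N}^E$, $|x_0|\leq D_2(G)$ and $c\in\Lambda$. We may replace $c$ by any element of $c+h\Lambda$. Choose it in the cone $\mathbb{R}_+\mathcal{A}$, and of least degree subject to this.

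As $m+1$ is odd, there are $x\in\mathbb{N}^E$ and $g\in\Lambda$ with $Ax=2c+(m+1)g$ and $|x|\leq\kappa m$. Then
$$
(m+1)(c+hg)=c+hAx\in\mathbb{R}_+\mathcal{A}.
$$
The choice of $c$ forces $\deg g\geq0$, and so $\deg(2c)\leq|x|\leq\kappa m$.

The integral vector $(c,c)$ lies in the cone spanned by the edges of the bipartite double cover of $G$. The incidence matrix of a bipartite graph is totally unimodular, so $(c,c)$ is a sum of such edge vectors. Projecting to $G$ gives $2c=Ax_1$ with $x_1\in\mathbb{N}^E$. Thus $D_m(G)\leq D_2(G)+\kappa m$, and $\theta(m)\leq D_2(G)+\kappa\leq2n$.
\end{proof}

A {\it join} of $G$ is a set of edges that contains at most half of the edges of every cycle. Let $\mu(G)$ be the largest size of a join. Neves, Vaz Pinto and Villarreal \cite{NVV} proved that $\reg S/I(X)=\mu(G)-1$ if $G$ is bipartite and $q=3$. By Theorem~\ref{main}(a), the quotient of the regularity by $q-2$ does not depend on $q$. This gives the following extension.

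\begin{corollary}\label{bipartite}
If $G$ is connected and bipartite, then $\reg S/I(X)=(q-2)(\mu(G)-1)$ for every $q$.
\end{corollary}

\begin{remark}
By the Katz dimension formula \cite[Chapter~1]{GKZ}, the number $r-1-\rho(G)$ is the dual defect of the complex projective toric variety of $G$. So, in the situation of Theorem~\ref{main}(a), the regularity is $q-2$ times the mean of the dimension and the dual defect of that variety.
\end{remark}

\begin{example}\label{handcuff}
Let $G$ consist of two disjoint odd cycles joined by a path of length $L$. Then $\ker_{\mathbb{Z}}(A)$ is generated by one vector $a$, with entries $\pm1$ on the cycles and $\pm2$ on the path. As $\sum a_e=0$, we have $\beta=0$ in characteristic zero, and Eq.~(\ref{gale}) gives $\rho(G)=n-1$. This is the largest possible value, so it is shared by every graph with such a spanning subgraph. For instance, the Petersen graph has regularity $9(q-2)/2$ for even $q$.

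Now let both cycles be triangles, and let $L=n-5$ and $m=q-1$ be even. Each of $1$ and $-1$ occurs three times in $a$, and each of $2$ and $-2$ occurs $L/2$ times. Put $x_e=0,1,-1$ according as $a_e=1$, $a_e=2$, $a_e<0$. For every integer $t$, the least non-negative residues modulo $m$ of $t$ and $-1-t$ add up to $m-1$. Those of $1+2t$ and $-1-2t$ add up to $m$. So the class of $Ax$ has cost $3(m-1)+Lm/2$, and $\varepsilon_q(G)\geq(n-5)/2$ for every odd $q$.
\end{example}

\section{The minimum distance over non-bipartite graphs}\label{s5}

We turn to the consequences for coding theory. Throughout this section $G$ is a connected non-bipartite simple graph with vertices $y_1,\ldots,y_n$, we put $m=q-1$, and $\omega$ is the function in Eq.~(\ref{rsv}). For a connected subgraph $H$ with at least one edge, let $X_H$ be its algebraic toric set. By Theorem~\ref{main}, the regularity over $H$ is
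$$
d_H=(q-2)\bigl(r(H)-1-\rho(H)/2\bigr)+\varepsilon_q(H).
$$
Projection onto the edges of a subgraph, which we use below, was also used in \cite{RSV,GRS}.

\begin{theorem}\label{distance}
With this notation, the following hold.
\begin{enumerate}
\item[\rm(a)] $\delta_d=1$ if and only if $d\geq(q-2)(n-1-\rho(G)/2)+\varepsilon_q(G)$.
\item[\rm(b)] If $H$ is a connected subgraph with at least one edge and $d\geq d_H$, then
$$
\delta_d\leq\omega\bigl(d+(q-2)\rho(H)/2-\varepsilon_q(H)\bigr)\leq\omega(d).
$$
\end{enumerate}
Here $\varepsilon_q(G)=\varepsilon_q(H)=0$ if $q$ is even, and $\varepsilon_q(H)=0$ if $H$ is bipartite.
\end{theorem}

\begin{proof}
(a) The code $C_X(d)$ is spanned by characters, so it is stable under the translations of $X$. Hence it contains a word of weight $1$ if and only if it equals $K^X$. This happens if and only if $d\geq d_G$.

(b) Take a spanning tree of $H$ and extend it to a spanning tree of $G$. Add an edge that closes an odd cycle, chosen in $H$ if $H$ is not bipartite. The resulting graph $G'$ has $j=n-r(H)$ edges outside $H$. Number the variables so that these are $t_1,\ldots,t_j$ and so that $t_s$ is an edge of $H$. Consider the homomorphism
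$$
X\longrightarrow X_H\times(K^*)^j
$$
given by the projection and the functions $t_1/t_s,\ldots,t_j/t_s$. If $x\in(K^*)^n$ gives a point of the kernel, then all edge monomials of $G'$ agree at $x$. Any two vertices are joined by a walk of even length in $G'$, so all $x_i$ are equal. Thus the map is injective. Both groups have $m^{n-1}$ elements, so it is bijective.

There is a form $f$ of degree $d_H$ in the edges of $H$ that is non-zero at exactly one point of $X_H$. Write $d-d_H=k(m-1)+\ell$ with $0\leq\ell<m-1$. Suppose first that $k<j$. Multiply $f$ by $m-1$ distinct factors $t_i-at_s$, $a\in K^*$, for each $i\leq k$, and by $\ell$ such factors for $i=k+1$. The product has degree $d$ and weight
$$
m^{j-k-1}(m-\ell)=\omega\bigl(d-d_H+(r(H)-1)(m-1)\bigr).
$$
If $k\geq j$, use $m-1$ factors for each $i\leq j$ and a power of $t_s$ to get a word of weight $1$. This proves the first inequality. The second holds because $\omega$ is non-increasing and $d_H\leq(r(H)-1)(m-1)$, by Theorem~\ref{upper}.
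\end{proof}

Adding $q-2$ to the argument of $\omega$ divides its value by $q-1$, as long as the quotient is at least $1$. So, when $\varepsilon_q(H)=0$, part (b) improves (\ref{rsv}) by a factor of at least $(q-1)^{\lfloor\rho(H)/2\rfloor}$, or else it gives $\delta_d=1$.

For most graphs one can go further and find every $\delta_d$. In the next theorem the case $d=1$ is contained in \cite{J}, and the inequality $\delta_d\geq\omega(2d)$ is from \cite{GRS}.

\begin{theorem}\label{exact}
Let $n\geq4$ and let $h$ be the largest odd integer not exceeding $n$. Suppose that the vertices of $G$ can be numbered so that{\rm:}
\begin{enumerate}
\item[\rm(i)] $y_1,y_2,y_3,y_4$ are pairwise adjacent;
\item[\rm(ii)] for $6\leq2i+2\leq n$, the vertices $y_{2i+1}$ and $y_{2i+2}$ are adjacent, and each of them has a neighbour among $y_1,\ldots,y_{2i}$;
\item[\rm(iii)] if $n\geq5$, then $y_h$ is adjacent to $y_1$ and $y_3$.
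\end{enumerate}
Then, for every $q$,
$$
\delta_d=\begin{cases}
(q-1)^{n-3}(q-1-d)^2&\text{if }1\leq d\leq q-2,\\
\omega(2d)&\text{if }d\geq q-2.
\end{cases}
$$
\end{theorem}

\begin{proof}
Since $|X|=m^{n-1}$, the parameterization identifies $X$ with the torus $\mathbb{T}=(K^*)^n/K^*$. A codeword is then given by a form of degree $d$ in the edge monomials $y_iy_j$.

We first prove the lower bound. In such a form set $y_n=1$ and reduce the exponents modulo $m$. A non-zero word gives a non-zero polynomial. Its lexicographic leading monomial $y^a$ satisfies $a_i\leq\min\{d,m-1\}$ and $\sum a_i\leq2d$. By induction on the number of variables, the polynomial is non-zero at no fewer than $\prod_{i<n}(m-a_i)$ points of $(K^*)^{n-1}$; this is the footprint bound \cite{GH}. The product decreases if an exponent is increased, or if a unit is moved from one exponent to another that is at least as large. Its minimum is therefore obtained by making $a_1,a_2,\ldots$ successively as large as possible. This gives the stated values.

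Next we construct words of these weights. For $d\leq m-1$ take
$$
\prod_{a\in\Omega}(y_2-ay_1)(y_4-ay_3),\qquad\Omega\subset K^*,\quad|\Omega|=d.
$$
By (i), each quadratic factor is a linear combination of edge monomials. The weight is $m^{n-3}(m-d)^2$.

We claim that, for $4\leq2i\leq n$, there is a word $f_i$ of order $(i-1)(m-1)$ whose support is
$$
\mathbb{T}_i=\{y\in\mathbb{T}\,\vert\, y_j=y_{c(j)}\text{ for }j\leq2i\},
$$
where $c(j)\in\{1,3\}$, $c(1)=c(2)=1$ and $c(3)=c(4)=3$. For $i=2$ take $\Omega=K^*\setminus\{1\}$ above. Observe that on $\mathbb{T}_i$ every quadratic monomial in $y_1,\ldots,y_{2i}$ agrees with one of the edge monomials $y_1y_2$, $y_1y_3$, $y_3y_4$. Let $2i+2\leq n$, and let $y_u$ and $y_{u'}$, with $u,u'\leq2i$, be neighbours of $y_{2i+1}$ and $y_{2i+2}$ respectively. Then
$$
(y_{2i+1}-ay_{u'})(y_{2i+2}-ay_u)
$$
agrees on $\mathbb{T}_i$ with a linear combination of edge monomials. Multiplying $f_i$ by these combinations, for all $a\in K^*\setminus\{1\}$, gives $f_{i+1}$. This proves the claim. The functions $y_3/y_1$ and $y_j/y_1$, $j>2i$, identify $\mathbb{T}_i$ with $(K^*)^{n-2i+1}$.

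Let $2d=k(m-1)+\ell$, where $2\leq k\leq n-2$ and $0\leq\ell\leq m-1$.

Case (I): $k=2i-2$. Then $\ell$ is even. Take $\ell$ distinct factors $y_3-ay_1$, $a\in K^*$, and group them in pairs.

Case (II): $k=2i-1$. Then $h>2i$ and $m-1-\ell$ is even. Take $m-1$ distinct factors $y_3-ay_1$ and $\ell$ distinct factors $y_h-ay_1$, with $a\in K^*$. Pair each factor of the second kind with one of the first, and pair the remaining factors among themselves.

In both cases, by the observation above and (iii), the product of each pair agrees on $\mathbb{T}_i$ with a linear combination of edge monomials. Multiplying $f_i$ by these combinations gives a word of order $d$ and weight $m^{n-k-2}(m-\ell)=\omega(2d)$.

This covers all $d$ with $2d\leq(n-1)(m-1)$, and it reaches weight $1$ if $(n-1)(m-1)$ is even. Otherwise $n$ and $m$ are even. We then multiply $f_{n/2}$ by the $m$ factors $y_1$ and $y_3-ay_1$, $a\in K^*\setminus\{1\}$, taken in pairs. This gives weight $1$ in order $\lceil(n-1)(m-1)/2\rceil$. For larger $d$ we multiply by a power of an edge monomial.
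\end{proof}

\begin{corollary}
The formula of Theorem~\ref{exact} holds for every graph on $n\geq4$ vertices that contains the cube of a Hamiltonian path. In particular it holds for the complete graph, and for a proportion of the labelled graphs on $n$ vertices that tends to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Let $x_1,\ldots,x_n$ be the vertices, with $x_i$ adjacent to $x_j$ whenever $1\leq|i-j|\leq3$. The case $n=4$ is clear. For $n\geq5$, use the order $x_2,\ldots,x_n,x_1$ if $n$ is odd and the order $x_3,\ldots,x_n,x_2,x_1$ if $n$ is even. By a theorem of Alon and F\"uredi \cite{AF}, a uniformly random graph on $n$ vertices contains a copy of any prescribed $n$-vertex graph of bounded maximum degree, with probability tending to $1$.
\end{proof}

\begin{example}
The complete graph on five vertices over $\mathbb{F}_7$ is examined in \cite[Section~5]{RSV}. The table compares the estimate given there, which is the smaller of $\omega(d)$ and the Singleton bound, with the true minimum distance.
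$$
\begin{array}{c|c|c|c|c|c|c|c|c|c|c}
d&1&2&3&4&5&6&7&8&9&10\\\hline
\text{estimate}&1080&864&648&432&216&180&127&36&6&1\\\hline
\delta_d&900&576&324&144&36&24&12&5&3&1
\end{array}
$$
\end{example}

\begin{thebibliography}{99}

\bibitem{AF} N. Alon and Z. F\"uredi, Spanning subgraphs of random graphs, Graphs Combin. {\bf 8} (1992), 91--94.

\bibitem{AGRSV} S. Asensio, G. Gaggero, N. Ragunathan, A. Saha and A. Van Tuyl, Edge codes constructed from unicyclic graphs, arXiv:2608.30407.

\bibitem{CNS} E. Camps-Moreno, J. Neves and E. Sarmiento, The minimum distance of a parameterized code over an even cycle, arXiv:2403.05445.

\bibitem{CC} R. Curran and E. Cattani, Restriction of $A$-discriminants and dual defect toric varieties, J. Symbolic Comput. {\bf 42} (2007), 115--135.

\bibitem{DFS} A. Dickenstein, E. M. Feichtner and B. Sturmfels, Tropical discriminants, J. Amer. Math. Soc. {\bf 20} (2007), 1111--1133.

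\bibitem{Flanders} H. Flanders, On spaces of linear transformations with bounded rank, J. London Math. Soc. {\bf 37} (1962), 10--16.

\bibitem{Frank} A. Frank, Conservative weightings and ear-decompositions of graphs, Combinatorica {\bf 13} (1993), 65--81.

\bibitem{FI} K. Furukawa and A. Ito, A combinatorial description of dual defects of toric varieties, arXiv:1605.05801.

\bibitem{GH} O. Geil and T. H{\o}holdt, Footprints or generalized Bezout's theorem, IEEE Trans. Inform. Theory {\bf 46} (2000), 635--641.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, {\it Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

\bibitem{GR} M. Gonz\'alez-Sarabia and C. Renter\'\i a, Evaluation codes associated to complete bipartite graphs, Int. J. Algebra {\bf 2} (2008), 163--170.

\bibitem{GRS} M. Gonz\'alez-Sarabia, C. Renter\'\i a and E. Sarmiento, Parameterized codes over some embedded sets and their applications to complete graphs, Math. Commun. {\bf 18} (2013), 377--391.

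\bibitem{J} D. Jaramillo-Velez, The edge code of hypergraphs, arXiv:2404.02301.

\bibitem{MNVV} A. Macchia, J. Neves, M. Vaz Pinto and R. H. Villarreal, Regularity of the vanishing ideal over a parallel composition of paths, J. Commut. Algebra {\bf 12} (2020), 391--407.

\bibitem{N1} J. Neves, Regularity of the vanishing ideal over a bipartite nested ear decomposition, J. Algebra Appl. {\bf 19} (2020), 2050126.

\bibitem{N2} J. Neves, Eulerian ideals, arXiv:2011.03416.

\bibitem{NV} J. Neves and M. Vaz Pinto, Vanishing ideals over complete multipartite graphs, J. Pure Appl. Algebra {\bf 218} (2014), 1084--1094.

\bibitem{survey} J. Neves and M. Vaz Pinto, Parameterized codes over graphs, arXiv:2112.07297.

\bibitem{NVV} J. Neves, M. Vaz Pinto and R. H. Villarreal, Joins, ears and Castelnuovo--Mumford regularity, J. Algebra {\bf 560} (2020), 67--88.

\bibitem{RSV} C. Renter\'\i a-M\'arquez, A. Simis and R. H. Villarreal, Algebraic methods for parameterized codes and invariants of vanishing ideals over finite fields, Finite Fields Appl. {\bf 17} (2011), 81--104.

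\bibitem{SVV} E. Sarmiento, M. Vaz Pinto and R. H. Villarreal, The minimum distance of parameterized codes on projective tori, Appl. Algebra Engrg. Comm. Comput. {\bf 22} (2011), 249--264.

\end{thebibliography}

\end{document}
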